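\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Stein onions as uniform limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf proved that a collared topological 2-handlebody in a complex surface can be moved by a topological ambient isotopy so that a Cantor set of its concentric copies have Stein interiors, while its core becomes smooth and totally real away from one point of each 2-cell. We give a shorter proof, including the case of infinite handlebodies. The main step is finite: a topological 2-handle on a strictly pseudoconvex domain can be traded for a larger such domain with finitely many 2-handles that are small both before and after the isotopy. Iteration gives a Cauchy sequence of homeomorphisms, whose limit supplies the required embedding.
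\end{abstract}
\maketitle

\section{Introduction}

Eliashberg \cite{E} showed how to build Stein manifolds by attaching handles with totally real cores. In complex dimension two, his method restricts the framings of the 2-handles, and gauge theory shows that the restriction cannot be removed smoothly. Freedman \cite{F} had earlier proved that Casson handles, which are made from immersed disks, are homeomorphic to open 2-handles. Gompf observed that the double points of these disks can absorb the framing defect, so that the restriction disappears in the topological category. He applied this first to abstract Stein surfaces \cite{G1}, then to open subsets of complex surfaces \cite{G2}, and finally to ambient isotopies and entire neighborhood systems \cite{G4}. Our purpose is to simplify the proof of the main theorem of \cite{G4}.

A \emph{2-handlebody} $\cH$ is a 4-manifold built from a locally finite, possibly infinite, family of handles of index at most 2. A topological embedding of $\cH$ in a 4-manifold is \emph{collared} if the image of $\partial\cH$ is bicollared.

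\begin{thm}[{\cite[Theorem~1.1]{G4}}]\label{iso}
Suppose a 2-handlebody $\cH$ has a collared topological embedding in a complex surface $X$, and $\cl\cH-\cH$ is totally disconnected. Then some topological ambient isotopy of $X$ carries $\inter\cH$ onto a Stein open subset.
\end{thm}

The full result concerns the standard mapping cylinder structure $\psi\colon[0,1]\times\partial\cH\to\cH$, which we recall in Section~\ref{onions}. It collapses $\{0\}\times\partial\cH$ onto the core 2-complex $K$. Write $\cH_\sigma=\psi([0,\sigma]\times\partial\cH)$, and let $\Sigma\subset[0,1]$ be the middle-thirds Cantor set.

\begin{de}[\cite{G4}]
A \emph{Stein onion} on $\psi$ is a topological embedding $g\colon\cH\to X$ with two properties. First, $g(\inter\cH_\sigma)$ is Stein for all $\sigma\in\Sigma-\{0\}$. Second, after one point is deleted from each open 2-cell, $g$ embeds the cells of $K$ smoothly, and the images of the 2-cells are totally real.
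\end{de}

\begin{thm}[{\cite[Theorem~1.4]{G4}}]\label{onion}
Under the hypotheses of Theorem~\ref{iso}, the inclusion of $\cH$ is topologically ambiently isotopic to a Stein onion on $\psi$.
\end{thm}

\noindent Theorem~\ref{iso} is the case $\sigma=1$.

The only earlier proof we know, that of \cite{G4}, constructs the Stein sets first and the homeomorphism afterward. The 2-handles are replaced by \emph{Freedman handles}, infinite towers in which the number of surface stages between disk stages must grow sufficiently fast. Their endpoint compactifications are recognized as collared 2-handles by a local flatness criterion. The towers receive abstract Stein structures, which are realized in $X$ by the isotopy theorem of \cite{G3}. A Cantor set of nested towers then parametrizes part of $\cH$, and the remaining gaps are identified and filled by surgery theory.

Here we have a homeomorphism at every stage, and need only make these homeomorphisms converge. The tool is Theorem~\ref{key}, which isotopes a pseudoconvex domain with a topological 2-handle onto a pseudoconvex domain with several 2-handles, each small in both the domain and the range of the isotopy. The next isotopy is supported near these handles, so it changes both the homeomorphism and its inverse very little. The limit is therefore a homeomorphism, and the sets it produces are Stein because they are limits of pseudoconvex domains. No compactification has to be recognized, no growth rate is needed, and there are no gaps to fill. The same argument treats finite and infinite handlebodies. We do not pursue the supplementary results of \cite{G4} on the diffeomorphism types of the layers.

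From topological 4-manifold theory we use the three standard results in Theorem~\ref{top}. From complex analysis we use cancellation of complex points and the solution of the Levi problem. Several ideas are borrowed. Mixing surface stages with disk stages is due to Freedman and Quinn \cite{FQ}, and rests on Bing's shrinking argument \cite{B}. Correcting framings by double points or genus is Gompf's idea. The fundamental group argument in Lemma~\ref{casson}, and the device of pushing a tower into a small ball, both appear in \cite[Section~2]{G4} and derive from the work of Freedman and Quinn. Lemmas~\ref{round} and~\ref{limit} are versions of results of Eliashberg and Elencwajg, which we prove in the forms we need. What we add is the direct proof of Theorem~\ref{key} and the limiting argument based on it.

Section~\ref{moves} is topological, Section~\ref{psc} proves Theorem~\ref{key}, and Section~\ref{onions} deduces Theorem~\ref{onion}. Isotopies are ambient, and topological unless stated otherwise. A homeomorphism is \emph{smooth near} a set if it is a diffeomorphism on a neighborhood of that set. A \emph{pseudoconvex domain} is a closed subset of $X$ that is a smooth 4-manifold with strictly pseudoconvex boundary. It need not be compact or connected.

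\section{Bing and Casson moves}\label{moves}

We begin with the results that we quote.

\begin{thm}\label{top}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite[2.2.2]{Q}, \cite[8.1]{FQ}.)} Let $k\le2$. A homeomorphism from $D^k\times\R^{4-k}$ to a smooth manifold, smooth near the boundary, is isotopic with compact support in the interior to one that is smooth near a disk $D$. Here $D=D^k\times0$ if $k\le1$, and $D$ is obtained from $D^2\times0$ by smooth finger moves if $k=2$.
\item[(b)] \textup{(\cite[Theorem~1.1]{F}.)} Every Casson handle is homeomorphic to $D^2\times\R^2$, with its attaching circle corresponding to $S^1\times0$.
\item[(c)] \textup{(\cite[Theorem~1.2]{CP}, cf.\ \cite[11.7A]{FQ}.)} A proper, locally flat disk in $D^2\times D^2$ with boundary $S^1\times0$, whose complement has fundamental group $\Z$, is isotopic rel boundary to $D^2\times0$.
\end{enumerate}
\end{thm}

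We also use uniqueness of collars \cite[Essay~I, Appendix~A]{KS}: two boundary collars of a topological manifold agree near the boundary after an arbitrarily small isotopy rel boundary, supported near the boundary.

By a \emph{handle} we will mean a homeomorphism $h\colon D^2\times\R^2\to E$ onto a smooth manifold that is smooth near the boundary. Its \emph{body} is $|h|=h(D^2\times D^2)$, its \emph{core} is $h(D^2\times0)$, and its \emph{belt circle} is $h(0\times S^1)$. It is \emph{attached} to a smooth codimension-0 submanifold $W\subset X$ if $E$ is an open subset of $X-\inter W$. We may shrink $E$ into any neighborhood of $|h|$. Isotopies of $E$ will have compact support, but may move $\partial E$. For an attached handle, we extend them over $X$ by tapering them off in a thin boundary collar of $W$.

\begin{de}
A \emph{subdivision} of $h$ consists of a compact, smooth 4-manifold with corners $T\subset E$, finitely many disjoint handles $h_j$ attached to $T$ in $\inter E$, and an isotopy of $E$ whose final map $\Phi$ carries $|h|$ onto $T\cup\bigcup|h_j|$.
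\end{de}

\noindent We allow $T$ to flare out tangentially along $\partial E$, so that $W\cup T$ can have smooth boundary. Subdivisions compose: subdividing each $h_j$ gives a new subdivision of $h$, whose sets $\Phi^{-1}|h_j|$ lie inside the old ones. We may also precompose $\Phi$ with any isotopy preserving $|h|$, without changing $T$ or the handles $h_j$.

A \emph{standard surface} $F\subset D^2\times\inter D^2$ is made from $D^2\times0$ by adding either some trivial torus summands (\emph{Bing type}) or some local double points of either sign (\emph{Casson type}). Let $N$ be a thin regular neighborhood of $F$. The usual local models provide disjoint smooth handles $c_j$ attached to $N$ inside $D^2\times\inter D^2$, two for each torus and one for each double point, such that $N\cup\bigcup|c_j|$ is isotopic to $D^2\times D^2$. For Bing type, this isotopy carries their belt circles to Bing doubles of parallel copies of $0\times S^1$ in $D^2\times S^1$. See \cite{C}, \cite[4.2]{FQ} and \cite[Chapter~6]{GS}.

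\begin{de}
Isotope $h$, with support in $h(D^2\times\inter D^2)$, to a handle $h'$ that is smooth near a standard surface $F$. For thin $N$, we obtain a subdivision with $T=h'(N)$ and $h_j=h'\circ c_j$, all lying in $|h|$. We call it a \emph{Bing move} or a \emph{Casson move} according to the type of $F$.
\end{de}

\begin{lem}\label{exist}
Every handle admits moves of both types. Once $h'$ is chosen, further tori or double points can be added to $F$ at will.
\end{lem}

\begin{proof}
Apply Theorem~\ref{top}(a) to $h|D^2\times\inter D^2$. The complement of $D^2\times0$ has fundamental group generated by a meridian, and homotopic arcs in a 4-manifold are isotopic. Hence the arcs guiding the finger moves are trivial after a smooth isotopy of the domain. Each finger move then adds two local double points, giving a surface of Casson type.

Alternatively, regard each finger as the boundary of a solid finger, which the other sheet pierces in an arc. Drilling out that arc removes both double points and leaves $D^2\times0$ with an orientable tube attached. The core of the tube is again a trivial arc, so the tube is a trivial torus summand \cite{HK}. This gives a surface of Bing type arbitrarily close to the immersed disk, and $h'$ is smooth near it. Further tori or double points can be added within the region where $h'$ is smooth.
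\end{proof}

In the next two lemmas we perform moves in rounds, first on $h$ and then on every handle produced by the previous round. \emph{The moves may be chosen arbitrarily.} Let $T_n$ and $\Phi_n$ belong to the composite subdivision after $n$ rounds. Fix a metric on $E$.

\begin{lem}\label{bing}
Suppose all moves are Bing moves, and let $\ep>0$. For some $n$, we can choose $\Phi_n$ so that $\Phi_n^{-1}$ takes each belt circle of round $n$ to a set of diameter less than $\ep$.
\end{lem}

\begin{proof}
Pull the belt circles back to the solid torus $h(D^2\times S^1)$. Each round replaces a circle by Bing doubles of parallel copies of it. We may position these as we like within the solid torus around that circle, since an isotopy of $D^2\times S^1$ rel boundary extends to one of $D^2\times\R^2$ preserving $D^2\times D^2$.

Choose a thin neighborhood of the original belt circle, and meridian disks labeled $1,\dots,m$ in order, so that any circle in the neighborhood meeting at most one disk has diameter less than $\ep$. We keep all circles in this neighborhood and transverse to the disks. The crossings of a circle spell a cyclic word. Call the word \emph{unimodal} if it consists of a weakly increasing word followed by a weakly decreasing one. The original word $12\cdots m$ is unimodal.

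A unimodal word with least letter $a$ and greatest letter $b>a$ has the form $a^p u\,b^q v$, where $u$ is weakly increasing, $v$ is weakly decreasing, and neither contains $a$ or $b$. Cut the circle into two arcs spelling the monotone words $ub^q$ and $va^p$. The first omits $a$ and the second omits $b$. On each nearby parallel copy, place the clasps of the Bing double at the cut points. Each new circle then runs along one of the arcs and back, so its word is unimodal and has fewer distinct letters. After $m-1$ rounds, each circle meets at most one disk.
\end{proof}

\begin{lem}\label{casson}
Suppose all moves are Casson moves. Then for some $n$ the following hold.
\begin{enumerate}
\item[(a)] The attaching circle of $T_1$ bounds a locally flat disk $D$, lying in the interior of $T_n$ relative to $E$, with $\pi_1(E-D)\cong\Z$.
\item[(b)] We can choose $\Phi_n$ so that $\Phi_n^{-1}$ takes all bodies of round $n$ into a given neighborhood of the belt circle of $h$.
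\end{enumerate}
\end{lem}

\begin{proof}
The union of the relative interiors $T_n^\circ$ is a Casson handle $V$. Theorem~\ref{top}(b) gives a disk $D\subset V$ with $\pi_1(V-D)\cong\Z$, and $D$ lies in some $T_n^\circ$ by compactness. All later moves occur inside $B=\Phi_n|h|$, so we have homomorphisms
\[
\pi_1(T_n^\circ-D)\longrightarrow\pi_1(V-D)\longrightarrow\pi_1(B-D)\cong\pi_1(E-D).
\]
The composite is onto, because $B$ is $T_n$ with 2-handles attached. Thus the last group is cyclic, and it is infinite by Alexander duality. This proves (a).

The boundary of $\Phi_n^{-1}(D)$ is isotopic to the attaching circle of $h$ within the attaching region. By Theorem~\ref{top}(c), we may therefore choose $\Phi_n$ so that $\Phi_n^{-1}(D)$ is the core. The bodies of round $n$ miss $D$ and $\partial E$, so they pull back to a compact subset of $h(\inter D^2\times(D^2-0))$. Radial isotopies of the two factors, preserving $|h|$, push this set as close to the belt circle as we wish.
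\end{proof}

The next consequence is one step in the construction of almost-smooth disks by Freedman and Quinn; compare \cite[Theorem~2.7]{G5}.

\begin{cor}\label{annulus}
Let $\Delta\subset\inter D^2$ be a concentric disk, and let $O\subset\inter E$ be open and nonempty. Then $h$ is isotopic rel boundary to a handle that agrees with $h$ near the boundary, is smooth near the annulus $(D^2-\inter\Delta)\times0$, and maps $\Delta\times0$ into $O$.
\end{cor}

\begin{proof}
Use the Casson moves constructed in Lemma~\ref{exist}, which keep the attaching circle fixed. By Lemma~\ref{casson}(a), Theorem~\ref{top}(c) and uniqueness of collars, we can isotope $h$ so that its core lies in $T_n^\circ$, leaving it unchanged near the boundary. After a radial reparametrization, $h$ is smooth near the annulus. A finite Casson tower is diffeomorphic to a boundary sum of copies of $S^1\times D^3$ \cite[Section~2]{F}. Removing a thin boundary collar from $T_n$ therefore leaves a smooth regular neighborhood of a graph in $\inter E$, containing $h(\Delta\times0)$. Since $\inter E$ is a simply connected 4-manifold, a smooth isotopy moves the graph, and then this neighborhood, into $O$.
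\end{proof}

\section{Pseudoconvex subdivisions}\label{psc}

We now make the moves compatible with the complex structure $J$ of $X$. The first lemma is Eliashberg's handle attachment \cite{E}, \cite[Chapter~8]{CE}. We will need it for a prescribed tubular neighborhood, so we include a proof. The curve in the proof is bent in the manner of Gromov and Lawson \cite{GL}. Recall that a curve in a hypersurface is \emph{Legendrian} if it is tangent to the complex tangent lines.

\begin{lem}\label{round}
Let $W=\{s\le0\}$ be a pseudoconvex domain with defining function $s$. Let $F\subset X-\inter W$ be a smooth compact arc or totally real surface that meets $\partial W$ transversely along $\partial F$. For a surface, assume $\partial F$ is Legendrian. Let $r$ be the radius function of any smooth product neighborhood of $F$. Then for some arbitrarily small $\ep$, the set $W\cup\{r\le\ep\}$ becomes a pseudoconvex domain when its corner is filled in along a suitable curve in the $(r,s)$-plane, arbitrarily close to the origin.

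The surface may also have boundary circles disjoint from $W$. There we close off the tube as $\{r^2+\beta\le\ep^2\}$, for a function $\beta\ge0$ on $F$ supported in a thin collar of these circles and increasing toward them.
\end{lem}

\begin{proof}
Write $Lf(v)=D^2f(v,v)+D^2f(Jv,Jv)$ for the Levi form, with the Hessian taken in holomorphic coordinates. Using other smooth coordinates changes this by $O(|df|\,|v|^2)$. Along $F$ we have $L(r^2)>0$, since nonzero $v$ and $Jv$ cannot both be tangent to $F$. Hence $r^2$ is strictly plurisubharmonic near $F$, as is $r^2+\beta$ for $C^2$-small $\beta$. Only the corner remains.

Near $F\cap\partial W$ take coordinates $(x,s,w)$ with their Euclidean metric, where $r=|w|$, and $x$ runs along $\partial F$ (and is absent for an arc). Call a direction in the $w$-factor \emph{angular} if it is perpendicular to $w$. For a unit vector $v$, let $\mu^2$ be the sum of the squared lengths of the angular components of $v$ and $Jv$. Then $Lr(v)=\mu^2/r+O(1)$.

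Consider a curve in the $(r,s)$-plane that starts at $(a,0)$ and has unit tangent $(-\cos\theta,\sin\theta)$, where $\theta$ increases from $0$ to $\pi/2$ with curvature $\kappa\ge0$. The corresponding hypersurface has outward conormal $\alpha=\sin\theta\,dr+\cos\theta\,ds$. On a unit vector $v$ in its complex tangent line $\ell$, its Levi form is at least
\begin{equation}\label{levi}
\cos\theta\,Ls(v)+\sin\theta\,(\mu^2/r-C)-C\kappa.
\end{equation}
Here and below, $C$ denotes constants independent of the curve. Since $\partial W$ is strictly pseudoconvex, there is a $\theta_0>0$ such that \eqref{levi} is positive near the corner whenever $\theta,\kappa\le\theta_0$.

For larger angles we use the estimate
\begin{equation}\label{angle}
\sin\theta\le C(\mu+r+s).
\end{equation}
For an arc, $\ell$ and the angular plane both lie in the 3-space $\ker\alpha$. They share a line, so $\mu$ is bounded below and \eqref{angle} holds. For a surface, let $\omega$ be the unit angular covector and $\tau=\partial/\partial x$. The plane $\ell$ is within $O(\mu)$ of the plane $\ker\alpha\cap\ker\omega$, which contains $\tau$. As $\ell$ is complex, $\alpha(J\tau)$ and $\omega(J\tau)$ are $O(\mu)$. The Legendrian condition gives $ds(J\tau)=O(r+s)$, so $\sin\theta\,dr(J\tau)=O(\mu+r+s)$. Total reality bounds $|dr(J\tau)|+|\omega(J\tau)|$ below, and \eqref{angle} follows.

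Now take $a$ small. Bend with $\kappa\le\theta_0$ to a small angle $\delta\in(0,\theta_0)$, then continue straight until $r=b$, where $b\ll\delta$. While the curve has length at most $3a$, we have $s\le3a\sin\theta$. Thus \eqref{angle} gives $\mu\ge(\sin\delta)/C$ from this point on. It follows that for some $\lambda=\lambda(\delta)>0$ and all small $b$, the expression \eqref{levi} stays positive provided that $\kappa\le2\lambda/r$. The solution of $\kappa=\lambda/r$ is
\[
r=b\exp\bigl((\sin\delta-\sin\theta)/\lambda\bigr).
\]
It reaches $\theta=\pi/2$ at a positive radius, after a further length $O(b/\lambda)$. Smoothing the jumps in $\kappa$ completes the curve.
\end{proof}

Let $F\subset X$ be a compact, connected, oriented surface with transverse double points, totally real near these and near $\partial F$. Let $\nu(F)$ be its normal Euler number relative to $J\tau$, where $\tau$ is tangent to $\partial F$. Let $c(F)$ be the Chern number of $TX|F$ relative to the complex frame given by $\tau$ and the outward normal in $F$. The integers $I_\pm=\frac12(\chi(F)+\nu(F)\pm c(F))$ are signed counts of the complex points of each orientation.

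\begin{thm}[\cite{EH}; see also \cite{Fo} and {\cite[19.4]{EM}}]\label{real}
If $I_+=I_-=0$, then $F$ can be made totally real by a $C^0$-small smooth isotopy fixed near $\partial F$ and the double points. If one boundary circle is allowed to move, no condition on $I_\pm$ is needed.
\end{thm}

\noindent In particular, if a handle in $X$ has a core that is totally real near its boundary, then we can make the annulus in Corollary~\ref{annulus} totally real, by letting its inner circle move.

Call a subdivision of a handle attached to $W$ \emph{pseudoconvex} if $W\cup T$ is a pseudoconvex domain.

\begin{lem}\label{stein}
A handle $h$ attached to a pseudoconvex domain $W$ has
\begin{enumerate}
\item[(a)] a pseudoconvex Bing move and a pseudoconvex Casson move, and
\item[(b)] a pseudoconvex subdivision with one new handle, whose body has arbitrarily small diameter.
\end{enumerate}
\end{lem}

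\begin{proof}
(a) Take $h'$ and $F$ of the desired type from Lemma~\ref{exist}. We modify $h'$ by small smooth isotopies of $E$. First make the attaching circle Legendrian. Then $h'(F)$ is totally real near its boundary, so $I_\pm$ are defined. An added torus lowers $\chi$ by 2, and an added positive double point lowers $\nu$ by 2. Neither changes $c$, so for either type we can arrange $I_\pm\le0$. Adding a zigzag to the Legendrian circle raises $\nu$ by 1 and changes $c$ by $+1$ or $-1$, as we choose \cite[Chapter~11]{GS}. This raises either one of $I_\pm$ by 1 and fixes the other, so we can arrange $I_\pm=0$.

At each double point, straighten the two sheets to $\R^2$ and $i\R^2$ in a holomorphic chart. By Theorem~\ref{real}, we can make the entire surface totally real. Add to $W$ a small round ball about each double point; the sheets meet its boundary in Legendrian circles. Lemma~\ref{round}, applied to the rest of the surface, gives a pseudoconvex domain $W\cup T$ with $T$ a thin regular neighborhood of $h'(F)$.

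(b) Make the attaching circle Legendrian. By Corollary~\ref{annulus} and Theorem~\ref{real}, we may assume that $h(\Delta\times0)$ is small, and that $h$ is smooth near the remaining annulus, which has totally real image. Lemma~\ref{round} attaches to $W$ a thin tube $T$ of some radius $\rho$ about this annulus, closed off near $\partial\Delta$. The part of $h(D^2\times\frac\rho2D^2)$ outside $\inter(W\cup T)$ is the body of a handle attached to $T$, and it is close to $h(\Delta\times0)$. Its union with $T$ is a tube of varying radius about the whole core, so it is isotopic to $|h|$.
\end{proof}

We can now prove our main tool.

\begin{thm}\label{key}
Let $h$ be a handle attached to a pseudoconvex domain $W$, and let $\ep>0$. There is an isotopy of $X$, supported in a given neighborhood of $|h|$, whose final map $\Phi$ satisfies
\[
\Phi(W\cup|h|)=W'\cup|h_1|\cup\dots\cup|h_m|.
\]
Here $W'$ is a pseudoconvex domain, the $h_j$ are disjoint handles attached to it inside the given neighborhood, and
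\[
\diam|h_j|<\ep,\qquad\diam\Phi^{-1}|h_j|<\ep.
\]
\end{thm}

\begin{proof}
We compose pseudoconvex subdivisions from Lemma~\ref{stein}. First perform Bing moves until the belt circles pull back to sets of diameter less than $\ep$ (Lemma~\ref{bing}). On each resulting handle, perform Casson moves until the new bodies pull back into a small neighborhood of its belt circle (Lemma~\ref{casson}(b)). This gives the second inequality, which persists under further subdivision. Applying Lemma~\ref{stein}(b) to each handle gives the first.
\end{proof}

To pass to a limit we use the following criterion. For relatively compact $U$, the second half of its proof is a theorem of Elencwajg \cite{El}.

\begin{lem}\label{limit}
Let $U\subset X$ be the interior of its closure, and let $W_n$ be pseudoconvex domains. Suppose that each compact subset of $U$ lies in $W_n$ for large $n$, and each point outside $\cl U$ lies outside $W_n$ for large $n$. If some smooth, strictly plurisubharmonic function $u\ge0$ defined near $\cl U$ is proper on $\cl U$, then $U$ is Stein.
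\end{lem}

\begin{proof}
We have $U=\bigcup_m\inter\bigcap_{n\ge m}W_n$. For open subsets of $\C^2$, pseudoconvexity in the classical sense is preserved by interiors of intersections and by increasing unions \cite[Section~2.6]{H}. Hence $U$ meets each coordinate ball in a pseudoconvex open set.

Cover $\cl U$ by a locally finite family of unit coordinate balls $B_i$, each lying in a concentric ball $2B_i$ that is relatively compact in its chart. Let $d_i$ be Euclidean distance to the complement of $U\cap2B_i$. The functions $-\log d_i$ are plurisubharmonic, and any two have bounded difference on $U\cap B_i\cap B_j$. On $U$, define
\[
\varphi=\max_i\bigl(-\log d_i+\log(1-|z^{(i)}|^2)\bigr),
\]
where $z^{(i)}$ is the coordinate on $B_i$, and the maximum is over the balls containing the given point. Near $\partial B_i$ the $i$th term does not contribute. So near any point of $\cl U$, the function $\varphi$ is a finite maximum of continuous plurisubharmonic functions plus terms with bounded Hessian. It tends to $+\infty$ at $\partial U$. For a convex function $f$ that increases sufficiently fast, $\varphi+f(u)$ is therefore a continuous, strictly plurisubharmonic exhaustion of $U$. Thus $U$ is Stein \cite{N}.
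\end{proof}

\section{Stein onions}\label{onions}

Let $\cH\subset X$ be as in Theorem~\ref{onion}, and put $M=\partial\cH$. We first dispose of $Z=\cl\cH-\cH$, which is closed since $\cH$ is locally compact. Every isotopy of $X-Z$ extends by the identity over $Z$. Indeed, each $z\in Z$ has arbitrarily small neighborhoods $V$ whose frontiers are compact and miss $Z$. The points whose tracks meet such a frontier form a compact subset of $X-Z$, so the tracks of points near $z$ stay in $V$. The same applies to the inverse isotopy. We may therefore replace $X$ by $X-Z$. Then $\cH$ is closed, and a sufficiently short exterior collar extends $\psi$ to a proper map on $[0,2]\times M$.

For a continuous function $t\colon M\to(0,1]$, write $\cH_t=\{\psi(\sigma,x):\sigma\le t(x)\}$. When $\cH$ is infinite, ``thin'' and ``small'' are measured by positive continuous functions. We call an isotopy \emph{tiny} if it can be made arbitrarily small in this sense.

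Recall that $\psi$ is built by induction on the index. Each $k$-handle is prolonged along the mapping cylinder lines of the handles of lower index, to become a tube $e\times D^{4-k}$ about an open $k$-cell $e$ of $K$. If $r_k$ is the radius function on these tubes, then $\cH_\sigma$ is $\bigcup_k\{r_k\le\sigma\}$ with its corners rounded. The complex $K$ meets the tube about an edge in finitely many \emph{pages}, each the product of the edge with a radius of $D^3$.

Let $\Gamma$ be the 1-skeleton. A \emph{round neighborhood} $N$ of $\Gamma$ is a union of balls $\{r_0\le a\}$ and tubes $\{r_1\le b\}$, with corners rounded invariantly under the action of $O(3)$ on the tubes. Adding any smooth tubular neighborhoods of the disks $K-\inter N$, and rounding the corners, gives a \emph{standard neighborhood} of $K$. All radii may vary from place to place. There are arbitrarily thin standard neighborhoods of the form $\cH_t$.

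\begin{lem}\label{thin}
A sufficiently thin standard neighborhood of $K$ is carried onto some thin $\cH_t$ by a tiny isotopy that is supported close to $K$ and is the identity near $K$.
\end{lem}

\begin{proof}
Compare it with a thin standard neighborhood $\cH_t$. Radial isotopies match the balls. An $O(3)$-equivariant isotopy, radial in the tubes outside small balls about the vertices, then matches the round neighborhoods. Both steps preserve $K$. There remain two thin tubular neighborhoods of the same disks. Shrink both along their fibers, and match them by the uniqueness theorem for tubular neighborhoods. Each step moves points within a small ball, along a small normal disk, or by an arbitrarily small amount. The moving boundary never meets $K$, so we can cut off the generating vector fields near $K$.
\end{proof}

From now on, $g$ denotes a homeomorphism of $X$ isotopic to the identity. We use the handle coordinates of $\cH$ in its domain and the complex structure in its range. Fix a complete metric $d$ on $X$. The \emph{size} of a subset $S$ of the range is $\max(\diam S,\diam g^{-1}S)$. The \emph{size} of an isotopy $g_\tau$ is the supremum of all distances $d(g_\tau x,g_0x)$ and $d(g_\tau^{-1}x,g_0^{-1}x)$. If we compose $g$ with an isotopy supported in disjoint open sets of size less than $\ep$, the resulting isotopy has size at most $\ep$, and those sets keep their sizes.

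We will track two conditions on $g$. The first concerns the core. Let $\Delta_e$ denote a closed round disk about the center of each open 2-cell $e$.

\begin{de}
The map $g$ is \emph{straight} outside the disks $\Delta_e$ if
\begin{enumerate}
\item[(i)] it embeds the edges smoothly, and is smooth near each $e-\inter\Delta_e$, whose image is totally real, and
\item[(ii)] $\Gamma$ has arbitrarily thin round neighborhoods $N$ for which $g(N)$ is a pseudoconvex domain and $g(K\cap\partial N)$ is Legendrian.
\end{enumerate}
\end{de}

Given such a $g$, we can \emph{shrink the disks}. That is, we apply Corollary~\ref{annulus} and Theorem~\ref{real} to thin handles with cores $g(\Delta_e)$. After an isotopy supported arbitrarily close to these cores, $g$ is straight outside new disks whose images have arbitrarily small size.

\begin{lem}\label{start}
The identity is isotopic to a map that is straight outside some disks.
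\end{lem}

\begin{proof}
We first choose good coordinates, oriented compatibly with $X$. On each tube about an edge, change the $D^3$-coordinate by the cone on a diffeomorphism of $S^2$, so that the pages point toward the equator. Identify the boundary of each 0-handle with $S^3\subset\C^2$ so that the attaching balls are round, their equatorial planes are the complex tangent lines at their centers, and the graph $K\cap S^3$ is Legendrian. The last condition holds automatically inside the attaching balls, and is achieved outside them by Legendrian approximation. Extend these coordinates conically. These changes preserve the functions $r_k$, and the smooth structures on $\cH-\Gamma$ and on the edges.

Now each edge has a neighborhood with $O(3)$-equivariant coordinates $(z_1,z_2)\in\C^2$, where $z_1=x_1+iy_1$, in which the edge lies on the $x_1$-axis. Near each end, we take these to differ from the 0-handle coordinates by a unitary affine map. The pages lie in $\{y_1=0\}$. Each is fixed pointwise by an antiholomorphic involution $(z_1,z_2)\mapsto(\bar z_1,e^{i\theta}\bar z_2)$ preserving $r_1$. Hence the pages are totally real, and $dr_1$ vanishes on $iTK$. In the 0-handles, $K$ is a cone on a Legendrian graph, so it is totally real and $dr_0$ vanishes on $iTK$.

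By Theorem~\ref{top}(a), we can isotope the identity to a map $g$ that is smooth near $\Gamma$ in these coordinates, and then make it holomorphic near the vertices. Along each edge, choose a smooth family of holomorphic disks $z_2\mapsto f(x_1,z_2)$ centered at $g(x_1,0)$ and not tangent to the edge. Extend $f$ off $\{y_1=0\}$ so that $\partial f/\partial y_1=J\,\partial f/\partial x_1$ on this hypersurface. We can arrange $f=g$ near the ends. After adding a full twist in $z_2$ if necessary, $f$ and $g$ induce homotopic normal framings of the edge rel its ends. A smooth isotopy then makes $g=f$ near the edge.

Thus $dg$ is complex linear at every point of $K$ near $\Gamma$, which gives (i) for large disks. For (ii), apply Lemma~\ref{round} to the images of small balls $\{r_0\le a\}$ and of the edges, with $s=r_0-a$ and $r=r_1$. The conormal of the resulting boundary is a combination of $dr_0$ and $dr_1$. It therefore vanishes on $iTK$, so the intersection with $K$ has Legendrian image.
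\end{proof}

The second condition concerns the layers. A \emph{band} $[l,t]$ is a pair of continuous functions $0<l<t<1$ on $M$, which we identify with the region $\cH_t-\inter\cH_l$.

\begin{de}
A band $[l,t]$ is \emph{$\ep$-good} for $g$ if $t-l<\ep$ and
\begin{equation}\label{decomp}
g(\cH_t)=W\cup\bigcup_j|h_j|,
\end{equation}
where $W$ is a pseudoconvex domain, the $h_j$ are a locally finite family of disjoint handles attached to it, and each $|h_j|$ has size less than $\ep$ and misses $g(\cH_l)$.
\end{de}

\noindent In particular, $g(\cH_l)\subset W\subset g(\cH_t)$.

Suppose we have a decomposition \eqref{decomp} with handles of any size, and $t-l<\delta$. Then we can \emph{improve} $[l,t]$ to a $\delta$-good band by an isotopy supported arbitrarily close to the bodies. To do so, apply Theorem~\ref{key} to each handle, with a sufficiently small constant depending on that handle. The new bodies have small size because $g^{-1}$ is uniformly continuous on each old body. Their preimages are small and meet $\partial\cH_t$, so they miss $\cH_l$.

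The next two lemmas split a band in two and create a new band near the core.

\begin{lem}\label{split}
Let $[l,t]$ be $\ep$-good, and let $\delta>0$. After an isotopy of size less than $2\ep$, supported in a given neighborhood of this band, $[l,t]$ contains two disjoint $\delta$-good bands.
\end{lem}

\begin{proof}
Put $Q=g(\cH_t)=W\cup\bigcup|h_j|$. Give a neighborhood of $Q$ the smooth structure that agrees with that of $X$ near $W$ and makes each $h_j$ smooth. Choose a vector field in this structure that points strictly into $W$ along $\partial W$, and strictly into $|h_j|$ along $h_j(D^2\times S^1)$. Its flow lines collar $\partial Q$ in $Q$. By uniqueness of collars, a tiny isotopy of $Q$ rel boundary makes the images of the lines of $\psi$ agree with these flow lines near $\partial Q$.

Multiply the field by a small positive function, and let $\phi$ be its time-one map. Then $\phi(Q)=g(\cH_{t'})$ for some $t'$ with $l<t'<t$. Since strict pseudoconvexity is $C^2$-open, $W'=\phi(W)\subset\inter W$ is a pseudoconvex domain. The maps $\phi\circ h_j$ are handles attached to it. If the field is small enough, the sets $|h_j|\cup\phi|h_j|$ have disjoint neighborhoods $V_j$ of size less than $\ep$, inside the image of the given neighborhood of the band.

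Choose $l<l'<t'<l''<t$ with $t'-l'<\delta$ and $t-l''<\delta$. Improve $[l'',t]$ by an isotopy supported in the sets $V_j-W'$. This is the identity near $W'$, so $g(\cH_{t'})$ is still $W'$ with one handle attached in each $V_j$. Now improve $[l',t']$, with support in the $V_j$ and away from the image of $[l'',t]$.
\end{proof}

\begin{lem}\label{core}
Suppose $g$ is straight outside disks whose images have size less than $\ep$. Let $\delta>0$, and let $O$ be a neighborhood of $K$. After an isotopy of size less than $2\ep$ supported in $O$, there is a $\delta$-good band $[l,t]$ with $t<\delta$ and $\cH_t\subset O$, and $g$ is straight outside disks whose images have size less than $\delta$. The isotopy is stationary on points of $K$ at distance at least $\ep$ from the centers of the 2-cells.
\end{lem}

\begin{proof}
Choose slightly larger disks $\Delta_e^+$, and disjoint neighborhoods $V_e\subset g(O)$ of their images, of size less than $\ep$. Take a thin round neighborhood $N$ as in (ii). As in the proof of Lemma~\ref{stein}(b), enlarge $g(N)$ by thin tubes about the totally real annuli between $g(\partial N)$ and the circles $g(\partial\Delta_e)$. We obtain a pseudoconvex domain $W$ and handles $h_e$ attached to it, with $|h_e|$ arbitrarily close to $g(\Delta_e)$. Their union is the image of an arbitrarily thin standard neighborhood of $K$. By Lemma~\ref{thin}, it equals $g(\cH_t)$ for a small $t$, after a tiny isotopy that leaves $g$ unchanged near $K$.

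Choose $0<l<t$ and improve $[l,t]$, by an isotopy whose support lies in the sets $V_e$ and meets $g(K)$ only inside the disks $g(\inter\Delta_e^+)$. Then $g$ is still straight outside the $\Delta_e^+$. Finally, shrink these disks, with support in the sets $V_e\cap g(\inter\cH_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onion}]
Apply Lemma~\ref{start} and shrink the disks. This gives a map $g_0$ that is straight outside disks whose images have size less than 1 and lie in holomorphic charts.

We first find a function $u$ for Lemma~\ref{limit}. Start with a smooth, proper function $u\colon X\to[0,\infty)$ that has the form $|z|^2+\text{const}$ near each disk $g_0(\Delta_e)$ and each vertex of $g_0(K)$. Add terms $C\rho r^2$, first along the edges and then along the 2-cells. Here $r$ is the distance to the cell, and $\rho\ge0$ is a cutoff that is positive on the compact part of the cell where $u$ is not yet strictly plurisubharmonic. Along the cell, such a term adds $C\rho L(r^2)$ to the Levi form, and $L(r^2)>0$ by total reality. For large constants $C$, the resulting function $u$ is proper on $X$ and strictly plurisubharmonic near $g_0(K)$, hence near some $g_0(\cH_{t_*})$. The isotopies in the following induction will be supported in $\inter\cH_{t_*}$.

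The $n$th stage of the construction of $\Sigma$ consists of $2^n$ intervals. We construct maps $g_n$ such that:
\begin{enumerate}
\item $g_n$ is straight outside disks whose images have size less than $2^{-n}$;
\item each interval of stage $n$, except $[0,3^{-n}]$, is assigned a band in $\inter\cH_{t_*}$ that is $2^{-n}$-good for $g_n$, and these bands are disjoint and ordered like the intervals.
\end{enumerate}
Given $g_n$, choose disjoint neighborhoods of the bands and of $K$, the last lying below all the bands. With $\delta=2^{-n-1}$, apply Lemma~\ref{split} to each band and Lemma~\ref{core} near $K$. Assign the two halves of each band to the two subintervals of its interval, and assign the new band to $[2\cdot3^{-n-1},3^{-n}]$. The supports are disjoint, so these operations do not interfere. They give $g_{n+1}$ by an isotopy of size less than $2^{1-n}$.

The sizes are summable, so the concatenated isotopies and their inverses converge uniformly. Hence $g=\lim g_n$ is a homeomorphism of $X$, isotopic to the identity. Each point of $K$ other than the center of a 2-cell has a neighborhood in $K$ on which the $g_n$ eventually agree. By (1), $g|K$ has the smoothness and total reality required of a Stein onion.

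Each $\sigma\in\Sigma-\{0\}$ determines, for large $n$, nested bands $[l_n,t_n]$ that shrink uniformly to a positive continuous function $t_\sigma$. Their pseudoconvex domains satisfy
\[
g_n(\cH_{l_n})\subset W_n\subset g_n(\cH_{t_n}).
\]
Put $U=g(\inter\cH_{t_\sigma})$. Since $g_n^{-1}\to g^{-1}$ uniformly, each compact subset of $U$ eventually lies in $W_n$, and each point outside $\cl U$ eventually lies outside $W_n$. Also, $\cl U\subset g_0(\cH_{t_*})$. By Lemma~\ref{limit}, $U$ is Stein.

It remains to relabel the levels. Set $t_0=0$ and $t_2=2$. The functions $t_\sigma$ increase strictly with $\sigma$, and differ by at most $2^{-n}$ for parameters in the same interval of stage $n$. Interpolate linearly across the components of $[0,2]-\Sigma$. Then $(\sigma,x)\mapsto(t_\sigma(x),x)$ is a homeomorphism of $[0,2]\times M$, linearly isotopic to the identity rel both ends. Through $\psi$ it induces a homeomorphism $\Lambda$ of $X$ that is isotopic to the identity, fixes $K$, and carries $\cH_\sigma$ onto $\cH_{t_\sigma}$. The restriction of $g\circ\Lambda$ to $\cH$ is the required Stein onion.
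\end{proof}

\end{document}
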